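# The Tractability Frontier of Bidirected Reachability and of Subgroup Membership in Graph Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability in an infinite-state system often becomes easier when every transition can be undone. For valence systems, whose storage is described by a finite graph, this *bidirected* reachability problem includes subgroup membership in graph groups (right-angled Artin groups). The latter problem is decidable exactly for chordal graphs, but its complexity was known only for transitive forests.

We show that, unless P = NP, subgroup membership in a graph group is solvable in polynomial time if and only if the graph is a transitive forest. For transitive forests, the graph may even be part of the input. For all other chordal graphs, the problem is coNP-hard and in EXP. For the path on four vertices, it is equivalent under randomized reductions to solving one linear Diophantine equation whose coefficients are given by an arithmetic circuit. We also settle the case left open in the classification of Ganardi, Majumdar, and Zetzsche. It splits into P-complete problems and problems equivalent to the same arithmetic question.

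## 1 Introduction

Much of verification rests on deciding whether one configuration of an infinite-state system can reach another. This is rarely cheap. The problem is Ackermann-complete for vector addition systems with states (VASS) [CO21, Ler21] and undecidable for two pushdowns. A standard relaxation adds the reverse of every transition. The resulting *bidirected* problem can be much easier: for VASS it is EXPSPACE-complete [MM82]. We ask for which kinds of storage it becomes solvable in polynomial time.

**Valence systems.** Ganardi, Majumdar, and Zetzsche [GMZ22] studied this question for valence systems, in which a graph specifies a combination of stacks and counters. They treated the class $\mathsf{SC}^\pm$ of transitive forests that cannot simulate a pushdown VASS. For each fixed graph in this class, bidirected reachability is in P. When the graph is part of the input, they determined the complexity in all cases but one, for which they gave an EXP upper bound.

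If every vertex has a self-loop, the storage is a graph group, and bidirected reachability is the subgroup membership problem. Kapovich, Weidmann, and Myasnikov [KWM05] proved it decidable for chordal graphs, and Lohrey and Steinberg [LS10] simplified the proof. For all other graphs it is undecidable, by results of Mikhailova [Mik66] and Kazachkov [Kaz26]. We know of no previous complexity bound for chordal graphs that are not transitive forests, apart from the P-hardness inherited from free groups. The smallest such graph is the path $\mathsf{P4}$ on four vertices.

**Contribution.** We locate the boundary of polynomial time, assuming P ≠ NP, for all graph groups and for all storage mechanisms that avoid pushdown VASS.

Subgroup membership is in P uniformly over all transitive forests, coNP-hard for $\mathsf{P4}$, and in EXP uniformly over all chordal graphs. In particular, there is a knot group in which subgroup membership is coNP-hard. The open case of [GMZ22] has two answers, depending on how deeply the vertices without self-loops are nested. Its hard half and the problem for $\mathsf{P4}$ are both equivalent to a single problem about integers, which we call SLD.

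**Key techniques.** In the group of $\mathsf{P4}$, a loop labelled $b^x\bar c$ trades steps along $c$ for steps along $b$. Trades at constant rates underlie the undecidability proofs in [LS08, Kaz26]. In our construction the rate $x$ is itself the result of an earlier computation, so a small system can evaluate an arithmetic circuit. Bidirectedness lets the final test propagate backwards and destroy the values computed earlier. We prevent this by making all rates invertible modulo a suitable prime.

For transitive forests, we follow [GMZ22] in describing runs by linear equations. We count transitions directly and do not use their grammars. For graph groups, all equations then have coefficients $0,\pm1$. For chordal graphs, we bound the numbers in the saturation procedure of [LS10]. Finally, we avoid writing these numbers down by using Kronecker's device of adjoining indeterminates, which turns greatest common divisors into ring operations.

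## 2 Bidirected Valence Systems

**Graph monoids.** A *graph* $\Gamma=(V,I)$ is finite and undirected and may have self-loops. A vertex is *looped* if it has a self-loop, and $\Gamma$ is looped if all its vertices are. The terms clique, path, forest and chordal ignore self-loops.

Let $X_\Gamma=V\cup\{\bar v\mid v\in V\}$. The monoid $\mathbb M\Gamma$ is the quotient of $X_\Gamma^*$ by the relations $v\bar v=\varepsilon$ for $v\in V$, and $xy=yx$ for $x\in\{u,\bar u\}$, $y\in\{v,\bar v\}$ with $uIv$. A word is *neutral* if it represents $1$. The *inverse* $\bar w$ is obtained by reversing $w$ and exchanging each $v$ with $\bar v$. Inversion respects the relations. For looped $\Gamma$, the monoid $\mathbb M\Gamma$ is the *graph group* of $\Gamma$.

A *cancellation* of a word partitions its positions into pairs, called *arcs*, subject to two conditions. Each arc joins some $v$ and $\bar v$, with $v$ on the left if $v$ is unlooped. If arcs for $u$ and $v$ cross, then $uIv$. The following facts are standard.

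**Lemma 2.1.**
1. A word is neutral if and only if it has a cancellation.
2. If $xw\bar wy$ is neutral, then so is $xy$.
3. If $\Gamma$ is a disjoint union of graphs $\Gamma_i$, then every non-empty neutral word has the form $x_1w_1\cdots x_mw_m$, where all $w_j$ are neutral and $x_1\cdots x_m$ is a non-empty neutral word over one $\Gamma_i$.

*Proof.* A cancellation survives swapping adjacent commuting letters and inserting $v\bar v$. It also survives deleting a factor $v\bar v$ or $\bar vv$. Indeed, if the two letters are not partners, join their partners by a new arc. Every arc crossing it crosses one of the two old arcs. For unlooped $v$ this case arises only for $\bar vv$, and then the new arc has $v$ on the left.

Conversely, a shortest arc of a cancellation encloses no other arc. The letters under it therefore commute with its ends, and we can cancel it and use induction. This proves (1) and (2).

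For (3), take the arcs connected by a sequence of crossings to the arc at the first position. They belong to one $\Gamma_i$, and no other arc encloses any of their ends. ∎

**Valence systems and reachability.** A *valence system* over $\Gamma$ has a finite set $Q$ of states and finitely many transitions $p\xrightarrow{w}q$ with $w\in X_\Gamma^*$. It is *bidirected* if each such transition has a reverse $q\xrightarrow{\bar w}p$. In constructions we leave the reverses implicit. A run is *neutral* if its label is, and $\bar\rho$ denotes the reverse of a run $\rho$.

The problem $\mathsf{REACH}(\Gamma)$ asks whether a given system has a neutral run from $s$ to $t$. The problem $\mathsf{BIREACH}(\Gamma)$ is its restriction to bidirected systems. For looped $\Gamma$, the problem $\mathsf{SUBMEM}(\Gamma)$ asks whether $w\in\langle w_1,\dots,w_k\rangle$ in $\mathbb M\Gamma$, for given words $w,w_1,\dots,w_k$. It is logspace inter-reducible with $\mathsf{BIREACH}(\Gamma)$, uniformly in $\Gamma$ [GMZ22, Theorem 4.1]. If $\Gamma$ is replaced by a class $\mathcal G$, then the graph is part of the input.

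By Lemma 2.1(2), subdividing transitions does not affect bidirected reachability. In the upper bounds we thus assume that every input transition carries one letter, after merging states joined by $\varepsilon$-transitions.

**Transitive forests.** A graph is a *transitive forest* if it has no induced $\mathsf{P4}$ and no induced 4-cycle. Equivalently, each connected induced subgraph has a *universal* vertex, one adjacent to all others [Wol65]. A graph is *PVASS-free* if the neighbours of each unlooped vertex form a clique. The class $\mathsf{SC}^\pm$ consists of the PVASS-free transitive forests. For PVASS-free $\Gamma$, the problem $\mathsf{REACH}(\Gamma)$ is decidable exactly when $\Gamma\in\mathsf{SC}^\pm$ [Zet21].

Each $\Gamma\in\mathsf{SC}^\pm$ has a *decomposition tree* with root $\Gamma$. Its nodes are induced subgraphs $\Delta$ of three kinds.

- If $\Delta$ is a clique, it is a *leaf*.
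- If $\Delta$ is disconnected, it is a *sum node*, and its children are its components.
- Otherwise it is a *product node*. Its set $Z$ of universal vertices is non-empty, and these vertices are looped because $\Gamma$ is PVASS-free. Its only child is the sum node $\Delta-Z$.

A class is *UC-bounded* if its cliques of unlooped vertices have bounded size. We use the following result for the leaves.

**Theorem 2.2** ([GMZ22, Theorem 6.5]). *Fix $k$. Let a bidirected system over a clique with at most $k$ unlooped vertices be given, with states $s,t$. Consider the runs from $s$ to $t$ that are neutral after erasing all looped letters. In polynomial time, one can decide whether such a run exists and compute the effects of these runs on the looped vertices, as a coset $\mathbf u+\langle\mathbf v_1,\dots,\mathbf v_n\rangle$.*

**Lattices.** A *lattice* is a subgroup of some $\mathbb Z^N$. We store lattices in Hermite normal form, whose entries are bounded by the rank times the covolume. Hermite normal forms can be computed in polynomial time, and integer linear systems can be solved in polynomial time [Sch86, Chapter 5]. Suppose a system has at most $N$ equations and unknowns, and entries of $\beta$ bits. By the usual determinant bounds, the computed solution and the computed basis of the homogeneous solutions can be taken to have entries of $N^{O(1)}\beta$ bits.

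## 3 Main Results

An *arithmetic circuit* builds integers from the constant $1$ using $+$, $-$ and $\times$. We use the same symbol for a gate and its value. The problem SLD (*succinct linear Diophantine equation*) is the following.

> **Given:** An arithmetic circuit with gates $g_0,g_1,\dots,g_k$.
> **Question:** Is $g_0\in g_1\mathbb Z+\dots+g_k\mathbb Z$?

It is in EXP by Euclid's algorithm, and it is coNP-hard (Proposition 4.1). A problem is *SLD-hard* if SLD reduces to it by a polynomial-time many-one reduction. It is *SLD-equivalent* if it is SLD-hard and lies in $\mathsf{BPP}^{\mathsf{SLD}}$.

**Theorem 3.1** (Graph groups). *Let $\mathcal G$ be a class of looped graphs that is closed under induced subgraphs.*
1. *If $\mathcal G$ consists of transitive forests, then $\mathsf{SUBMEM}(\mathcal G)$ is in P.*
2. *If $\mathcal G$ consists of chordal graphs, not all of them transitive forests, then $\mathsf{SUBMEM}(\mathcal G)$ is in EXP and SLD-hard, hence coNP-hard. If all these graphs are forests, it is SLD-equivalent.*
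3. *Otherwise, $\mathsf{SUBMEM}(\mathcal G)$ is undecidable.*

Item (3) is due to [Mik66, Kaz26]. Item (1) follows from Proposition 5.4, and item (2) from Propositions 4.2, 6.2 and 7.5.

The *unlooped depth* of $\Gamma\in\mathsf{SC}^\pm$ is the largest number of sum nodes that contain a common unlooped vertex. It is $0$ for looped graphs. A class is *depth-bounded* if its graphs have bounded unlooped depth.

**Theorem 3.2** (Completed classification). *Let $\mathcal G\subseteq\mathsf{SC}^\pm$ be UC-bounded and closed under induced subgraphs.*
1. *If $\mathcal G$ is depth-bounded, then $\mathsf{BIREACH}(\mathcal G)$ is in P.*
2. *Otherwise, $\mathsf{BIREACH}(\mathcal G)$ is SLD-equivalent.*

This follows from Propositions 4.3, 5.4 and 7.3. By [GMZ22], the problem in (1) is P-hard unless $\mathcal G$ consists of cliques. Theorem 3.2 thus settles case (4) of [GMZ22, Theorem 3.2], in which the decomposition trees have unbounded height.

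**Corollary 3.3** (Tractability frontier). *Assume P ≠ NP, and let $\mathcal G$ be a class of PVASS-free graphs closed under induced subgraphs. Then $\mathsf{BIREACH}(\mathcal G)$ is in P if and only if $\mathcal G$ is contained in $\mathsf{SC}^\pm$, UC-bounded, and depth-bounded. In particular, for a single PVASS-free graph $\Gamma$, the problem $\mathsf{BIREACH}(\Gamma)$ is in P if and only if $\mathsf{REACH}(\Gamma)$ is decidable.*

*Proof.* An induced 4-cycle makes the problem undecidable, and unbounded unlooped cliques make it EXPSPACE-hard [GMZ22]. An induced $\mathsf{P4}$ in a PVASS-free graph has looped inner vertices, so Proposition 4.2 applies. Theorem 3.2 covers the remaining classes. ∎

The graph group of $\mathsf{P4}$ embeds in the group of the square knot [NW01]. Subgroup membership in 3-manifold groups is decidable [FW16], but we obtain the following.

**Corollary 3.4.** *Subgroup membership in the group of the square knot is coNP-hard.*

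**Intuition on graph classes.** Hardness comes from using a computed number twice, which permits repeated squaring. An unlooped vertex passes information in one direction only, so a value can be copied without affecting its source. One such vertex at the bottom of a deep tree suffices. In $\mathsf{P4}$, values can instead travel alternately along the two inner vertices. A looped transitive forest offers neither mechanism.

For chordal graphs that are neither forests nor transitive forests, we leave the exact complexity between SLD and EXP open. We also do not classify graphs that are not PVASS-free.

## 4 Lower Bounds

**coNP-hardness.** The first result is essentially due to Plaisted [Pla77]. We include a proof using his encoding of truth assignments.

**Proposition 4.1.** *SLD is coNP-hard, even for $k=1$.*

*Proof.* Take a 3-CNF formula with $n$ variables and $r$ clauses. Let $M=p_1\cdots p_n$ be the product of the first $n$ primes. A divisor $m$ of $M$ encodes the assignment in which variable $i$ is true iff $p_i\mid m$. Let $F_j$ be the product of the cyclotomic polynomials $\Phi_m$ over all $m$ that falsify clause $j$, and let $F=F_1\cdots F_r$. The formula is unsatisfiable iff $x^M-1$ divides $F$.

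For $c\mid M$, the polynomial $x^{M/c}-1$ is the product of the $\Phi_m$ whose assignment falsifies all variables $i$ with $p_i\mid c$. By inclusion–exclusion, $F=P/P'$, where $P$ and $P'$ are products of $O(r)$ such binomials.

The polynomial $F$ is monic of degree at most $rM$, with all roots on the unit circle. Hence the absolute values of its coefficients sum to at most $2^{rM}$. The same holds for its remainder $G$ modulo $x^M-1$. For $X=2^{rM+2}$, we get $|G(X)|<X^M-1$, and $G(X)=0$ only if $G=0$. So the formula is unsatisfiable iff $(X^M-1)P'(X)$ divides $P(X)$. Both numbers have polynomial-size circuits, by repeated squaring. ∎

**The path on four vertices.**

**Proposition 4.2.** *If $\Gamma$ has an induced path $a-b-c-d$ with $b$ and $c$ looped, then $\mathsf{BIREACH}(\Gamma)$ is SLD-hard.*

*Proof.* We may assume that $\Gamma$ is this path. We write $p\overset{w}{\Rightarrow}q$ if there is a run from $p$ to $q$ whose label equals $w$ in $\mathbb M\Gamma$.

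*Wires.* For $i\ge1$, put $a_i=a^ica^i$ and $d_i=d^ibd^i$. Then $a_i\bar a_i$ and $d_i\bar d_i$ are neutral, $a_i$ commutes with $b^{\pm1}$, and $d_i$ commutes with $c^{\pm1}$.

A *$b$-wire* from $(p,q)$ to $(p',q')$ consists of transitions $p'\xrightarrow{a_i}p$ and $q'\xrightarrow{a_i}q$, with an index $i$ used nowhere else. If $p\overset{b^x}{\Rightarrow}q$, then $p'\overset{b^x}{\Rightarrow}q'$. A *$c$-wire* uses $d_i$ and transports powers of $c$ in the same way.

*Models.* The graph group of the path is the amalgam
$$(\langle b\rangle\times F(a,c))*_{\langle b,c\rangle}(\langle c\rangle\times F(b,d)),$$
where $F$ denotes a free group. The elements $c,a_1,a_2,\dots$ freely generate a subgroup, since no $c$ cancels in a reduced product of them. The same holds for $b,d_1,d_2,\dots$. By the normal form theorem for amalgams, the subgroup generated by all these elements has the presentation
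$$H=\langle b,c,a_i,d_i\mid [b,c],\ [b,a_i],\ [c,d_i]\rangle .$$
(Such embeddings are known; see [KK13].)

All our labels are words in these generators and their inverses. A *model* is a set with a right $H$-action and a map $\mu$ from the states to this set, such that $\mu(p)w=\mu(q)$ for each transition $p\xrightarrow{w}q$. A label that is neutral in $\mathbb M\Gamma$ is trivial in $H$. So a model with $\mu(s)\ne\mu(t)$ excludes neutral runs from $s$ to $t$.

*Evaluating a circuit.* For each gate $g$, we build a gadget with states $p_g,q_g$ such that $p_g\overset{b^g}{\Rightarrow}q_g$. A wire "from $x$" is a wire from $(p_x,q_x)$.

- If $g=1$, add $p_g\xrightarrow{b}q_g$.
- If $g=x+y$, add a state $m_g$ and $b$-wires from $x$ to $(p_g,m_g)$ and from $y$ to $(m_g,q_g)$. If $g=x-y$, the second wire goes to $(q_g,m_g)$ instead.
- If $g=x\cdot y$, use two gadgets. The *converter* has states $p'_g,q'_g$, a loop $b\bar c$ at $p'_g$, and a $b$-wire from $y$ to $(p'_g,q'_g)$. Thus $p'_g\overset{c^y}{\Rightarrow}q'_g$. The *multiplier* has states $p_g,m_g,q_g$, a $b$-wire from $x$ to $(p_g,m_g)$, a transition $m_g\xrightarrow{\bar c}p_g$, and a $c$-wire from $(p'_g,q'_g)$ to $(p_g,q_g)$. It has a cycle $b^x\bar c$ at $p_g$, and $(b^x\bar c)^yc^y=b^{xy}$.

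A final gadget has states $s,t$, a $b$-wire from $g_0$ to $(s,t)$, and $b$-wires from each of $g_1,\dots,g_k$ to $(t,t)$. For a positive instance, there is a neutral run from $s$ to $t$.

*A model for negative instances.* For a negative instance, some power $M$ of a prime $\pi$ divides $g_1,\dots,g_k$ but not $g_0$. Call the circuit *$\pi$-good* if the left factor $x$ of every product gate is prime to $\pi$, and suppose for now that it is.

Take one copy of $\mathbb Z/M$ for each gadget. Let $b$ add $1$ everywhere. Let $c$ add $1$ in converters, add $x$ in the multiplier for $x\cdot y$, and act trivially elsewhere. Place the states in the copies of their gadgets by
$$\mu(p_g)=\mu(p'_g)=\mu(s)=0,\quad \mu(q_g)=g,\quad \mu(m_g)=x,\quad \mu(q'_g)=y,\quad \mu(t)=g_0 .$$
This respects all transitions outside the wires.

The two pairs of a $b$-wire have the same difference modulo $M$. So its letter $a_i$ can exchange the two copies by a translation that matches the pairs, and fix all other points. This action commutes with $b$. For a $c$-wire, let $d_i$ exchange $z$ in the converter with $xz$ in the multiplier, and fix all other points. This is a permutation because $x$ is a unit, and it commutes with $c$. Unused letters act trivially. We obtain a model with $\mu(s)\ne\mu(t)$.

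*Making the circuit good.* Let there be $n\ge1$ product gates. Given $\mathbf r\in\{0,\dots,n\}^n$, replace the $i$-th product $x\cdot y$ by $(x+r_i)\cdot y-r_iy$, forming $r_i$ and $r_iy$ by additions. The old gates keep their values.

For each prime $\pi\le n$, evaluate the circuit modulo $\pi$ and choose $\mathbf r\in\{0,1\}^n$ that makes it $\pi$-good. Also take the $n+1$ constant vectors $\mathbf r$. For a prime $\pi>n$, each product gate excludes at most one of these. We have thus computed $m\le2n+1$ circuits such that, for every prime $\pi$, one of them is $\pi$-good.

Build their systems $\mathcal A_1,\dots,\mathcal A_m$ with disjoint sets of wire letters. Add states $s_0,\dots,s_m$ and, for each $i$, a $c$-wire from the pair $(s,t)$ of $\mathcal A_i$ to $(s_{i-1},s_i)$. A positive instance gives a neutral run from $s_0$ to $s_m$.

For a negative instance, take the model above for a suitable $\mathcal A_i$ and add two fixed points $\alpha,\omega$. Map $s_0,\dots,s_{i-1}$ and all $\mathcal A_j$ with $j<i$ to $\alpha$. Map $s_i,\dots,s_m$ and all $\mathcal A_j$ with $j>i$ to $\omega$. Let the letter of the $i$-th new wire exchange $\alpha$ with $\mu(s)$ and $\omega$ with $\mu(t)$. It commutes with $c$, which fixes these four points. All other wire letters outside $\mathcal A_i$ act trivially. This model separates $s_0$ from $s_m$. ∎

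**Unbounded depth.**

**Proposition 4.3.** *If $\mathcal G\subseteq\mathsf{SC}^\pm$ is closed under induced subgraphs and not depth-bounded, then $\mathsf{BIREACH}(\mathcal G)$ is SLD-hard.*

*Proof.* Let $\Delta_0\supset\dots\supset\Delta_h$ be consecutive sum nodes containing an unlooped vertex $u$. For $i\ge1$, pick a universal vertex $z_i$ of the parent of $\Delta_i$, and a vertex $y_i$ in a component of $\Delta_i$ that avoids $u$. These vertices form a *ladder*:

- The $z_i$ form a looped clique, and $u$ is adjacent to all of them.
- The vertex $y_i$ is adjacent to $z_j$ iff $j\le i$.
- The vertices $u,y_1,\dots,y_h$ are pairwise non-adjacent.

By the pigeonhole principle, $\mathcal G$ contains ladders of every length with all $y_i$ looped, or of every length with all $y_i$ unlooped. Fix one of these two families. Write $V_i=\langle z_1,\dots,z_i\rangle$ additively.

*Calls.* A *call of level $i$* is a word $\gamma=uy_i^ju$ with $j\ge1$. If $x\in V_i$, then $\gamma x\bar\gamma=x$ in the monoid.

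Conversely, consider a neutral product of $z$-letters, calls and inverse calls that does not consist of $z$-letters alone. Its first inverse call ends a factor
$$u\,y_i^j\,u\ x\ \bar u\,\bar y_{i'}^{\,j'}\,\bar u,$$
where $x$ consists of $z$-letters. In a cancellation, $u$-arcs cross neither each other nor $y$-arcs. So the two displayed letters $\bar u$ are matched with the two displayed letters $u$, and the $y$-letters between them are matched with each other. Hence $i=i'$ and $j=j'$. An arc for $z_l$ with $l>i$ cannot cross a $y_i$-arc, so $x\in V_i$. The factor therefore has the form $\gamma x\bar\gamma$ with $x\in V_i$.

*Procedures.* Our states are *procedures*, which may have loops labelled by elements of $V_h$. A procedure $P$ *calls* $P'$ at level $i$ through a transition $P\to P'$ labelled by a call of level $i$ that is used nowhere else. The call graph will be acyclic. Let $L(P)$ be generated by the loops of $P$ and the groups $L(P')\cap V_i$ for its calls. Each element of $L(P)$ is the value of a run from $P$ to $P$.

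Take a procedure $s$ that is never called, and add a transition $s\xrightarrow{\bar z_2}t$ to a new state $t$. In a neutral run from $s$ to $t$, we can repeatedly replace a factor $\gamma x\bar\gamma$ as above by a loop at the caller $P$ with label in $L(P)$. Hence such a run exists iff $z_2\in L(s)$.

*Evaluating a circuit.* Assign each gate $g$ a level $\ell=\ell(g)\ge2$ such that its inputs have level at least $\ell+2$, and let $h$ be the largest level plus $2$. For distinct $i,j\le\ell$ we define a procedure $P(g,i,j)$, always called at level $\ell$, such that
$$L(P(g,i,j))\cap V_\ell=\langle z_i-gz_j\rangle .$$

- If $g=1$, it has the loop $z_i-z_j$.
- If $g=g'g''$, it calls $P(g',i,\ell+1)$ and $P(g'',\ell+1,j)$.
- If $g=g'\pm g''$, it has the loop $z_i-z_{\ell+1}\mp z_{\ell+2}$ and calls $P(g',\ell+1,j)$ and $P(g'',\ell+2,j)$.

In each case, the identity follows by eliminating $z_{\ell+1}$ and $z_{\ell+2}$.

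Let $s$ call $P(g_0,2,1)$. For each $j\in\{1,\dots,k\}$, let $s$ also call, at level $1$, a procedure that has the loop $z_2$ and calls $P(g_j,2,1)$. Then
$$L(s)=\langle z_2-g_0z_1,\ g_1z_1,\dots,g_kz_1\rangle,$$
which contains $z_2$ iff the instance is positive. ∎

## 5 Upper Bounds I: P

**Key ideas and outline.** We record a run by how often it uses each transition. The resulting vectors form lattices, which we compute along the decomposition tree. We first show that polynomially many lattice operations suffice, and then bound the size of the lattices.

**Flows.** Fix a bidirected system over $\Gamma\in\mathsf{SC}^\pm$. Call the transitions with unbarred labels *edges*. For a node $\Delta$, let $E_\Delta$ be the set of edges labelled in $\Delta$. For an equivalence $\theta$ on $Q$, the system $\mathcal A(\Delta,\theta)$ consists of $E_\Delta$, the reverses of these edges, and $\varepsilon$-transitions between $\theta$-equivalent states.

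The *flow* of a run is the vector in $\mathbb Z^{E_\Delta}$ that counts forward traversals minus backward traversals. The linear map $\partial_\theta\colon\mathbb Z^{E_\Delta}\to\mathbb Z^{Q/\theta}$ sends an edge from $p$ to $q$ to $q-p$. The *summary* of $\mathcal A(\Delta,\theta)$ has three parts.

- We have $p\sim q$ if there is a neutral run from $p$ to $q$.
- We have $p\rightsquigarrow q$ if some neutral run starting in $p$ visits $q$.
- The lattice $L(p)$ is generated by the flows of all neutral runs starting in states $r$ with $p\rightsquigarrow r$.

The relation $\sim$ is an equivalence. The relation $\rightsquigarrow$ contains $\sim$ and is transitive, because a neutral cycle $\rho\bar\rho$ can be inserted into any run that visits its starting point. Our task is to compute $\sim$ at the root, with $\theta$ the equality relation.

**Lemma 5.1.** *A vector $f$ is the flow of a neutral run from $p$ to $q$ if and only if $f\in L(p)$ and $\partial_\theta f=q-p$.*

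*Proof.* Necessity is clear. The flows of neutral cycles at $p$ form a group $N(p)$. If $p\rightsquigarrow r$, then $N(r)\subseteq N(p)$: insert the cycle at $r$ into a neutral run $\rho$ from $p$ that visits $r$, and append $\bar\rho$.

Now write $f\in L(p)$ as a sum of flows of neutral runs, each starting in some $r$ with $p\rightsquigarrow r$. Reversing runs avoids negative coefficients. View these runs as the edges of a directed multigraph on $Q/\theta$. Since $\partial_\theta f=q-p$, this multigraph decomposes into a walk from $p$ to $q$ and closed walks. The former is a neutral run, and the flows of the latter lie in $N(p)$. ∎

This proof does not depend on how the edges are labelled.

**Leaves.** Add a new looped vertex for each edge to count its traversals. Theorem 2.2 and a linear system then give the flows of all neutral runs between any two states.

In a clique, $p\rightsquigarrow q$ means that some run leads from $p$ to $q$ while keeping the counters of the unlooped vertices non-negative. To test this, join $q$ by an $\varepsilon$-transition to a new state that has a loop for every letter, and ask for a neutral run from $p$ to that state. For UC-bounded classes, the summaries of leaves are therefore computable in polynomial time.

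**Product nodes.** Let $\Delta$ have the universal vertices $Z$ and the child $\Delta'$. Let $\theta'$ be generated by $\theta$ and the edges labelled in $Z$, and let $(\sim',\rightsquigarrow',L')$ be the summary of $\mathcal A(\Delta',\theta')$. Let $K(p)$ be generated by $L'(p)$ and the $Z$-labelled edges at states $r$ with $p\rightsquigarrow' r$. Let $\sigma(f)\in\mathbb Z^Z$ be the total effect of $f$ on $Z$.

**Lemma 5.2.** *The relations $\rightsquigarrow$ and $\rightsquigarrow'$ coincide. We have $p\sim q$ iff some $f\in K(p)$ satisfies $\sigma(f)=0$ and $\partial_\theta f=q-p$. Moreover,*
$$L(p)=\{f\in K(p)\mid \sigma(f)=0,\ \partial_\sim f=0\}.$$

*Proof.* Let $\mathcal B$ be $\mathcal A(\Delta,\theta)$ with the labels from $Z$ erased, but with all edges still counted in flows. Each $\theta'$-step can be expanded into a path of erased edges and $\theta$-steps. So the summary of $\mathcal B$ is $(\sim',\rightsquigarrow',K)$.

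A run is neutral in $\mathcal A(\Delta,\theta)$ iff it is neutral in $\mathcal B$ and $\sigma$ vanishes on its flow. Runs of the form $\rho\bar\rho$ have flow $0$, which gives the first claim. The second claim is Lemma 5.1 for $\mathcal B$.

In the third claim, "$\subseteq$" is clear. Let $f$ belong to the right-hand side. Then $\partial_\theta f$ is a sum of differences $r'-r$ with $r\sim r'$ and $p\rightsquigarrow r$. Subtracting the flows of corresponding neutral runs, which lie in $L(p)$, we may assume $\partial_\theta f=0$. By Lemma 5.1 for $\mathcal B$, the vector $f$ is then the flow of a neutral cycle at $p$. ∎

The lemma also applies to a looped leaf, viewed as a product node with an empty child.

**Sum nodes.** Let $\Delta$ have the children $\Delta_1,\dots,\Delta_m$.

**Lemma 5.3.** *Let $\eta$ be an equivalence with $\theta\subseteq\eta\subseteq{\sim}$, and let $(\sim_i,\rightsquigarrow_i,L_i)$ be the summary of $\mathcal A(\Delta_i,\eta)$. Then $\eta\subseteq{\sim_i}\subseteq{\sim}$. If ${\sim_i}=\eta$ for all $i$, then ${\sim}=\eta$, the relation $\rightsquigarrow$ is the transitive closure of the union of the $\rightsquigarrow_i$, and*
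$$L(p)=\sum_{p\rightsquigarrow r}\ \sum_{i}L_i(r).$$

*Proof.* Take a neutral run $\rho$ of $\mathcal A(\Delta_i,\eta)$ starting in $r$. Replacing its $\varepsilon$-transitions by neutral runs gives a neutral run of $\mathcal A(\Delta,\theta)$. Hence ${\sim_i}\subseteq{\sim}$ and ${\rightsquigarrow_i}\subseteq{\rightsquigarrow}$. The inserted runs start in visited states, so the flow of $\rho$ lies in $L(r)$. Thus $L_i(r)\subseteq L(r)$.

For the converse inclusions, take a neutral run of $\mathcal A(\Delta,\theta)$ from $p$ to $q$, and use induction on the length of its label. The empty label is trivial. Otherwise, factorize the label as in Lemma 2.1(3). By induction, the subruns labelled $w_j$ join $\eta$-equivalent states. Replacing them by $\varepsilon$-transitions gives a neutral run of some $\mathcal A(\Delta_i,\eta)$, so $p\mathrel{\eta}q$. Each subrun starts in a state $r$ with $p\rightsquigarrow_i r$. The claims about visited states and flows now follow from the induction hypothesis for the subruns. ∎

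**The algorithm.** We compute summaries recursively. A sum node stores an equivalence $\eta$ between calls, initially equality. When called with $\theta$, it replaces $\eta$ by the join of $\eta$ and $\theta$. It then repeatedly calls its children with $\eta$ and joins the returned relations $\sim_i$ into $\eta$, until nothing changes.

The arguments passed to any fixed node increase over time. Hence the stored $\eta$ always satisfies $\eta\subseteq{\sim}$, and Lemma 5.3 gives correctness. Since $\eta$ grows at most $|Q|$ times in total, a child is called at most $|Q|$ more times than its parent. The algorithm therefore performs polynomially many lattice operations.

**Proposition 5.4.** *If $\mathcal G\subseteq\mathsf{SC}^\pm$ is UC-bounded and depth-bounded, then $\mathsf{BIREACH}(\mathcal G)$ is in P.*

*Proof.* It remains to show that all summaries have polynomial size.

First let $\Delta$ be looped. Every run $\rho\bar\rho$ is neutral, so $\rightsquigarrow$ is connectivity. Thus $L_\Delta=\sum_pL(p)$ is a direct sum over the connected components of the system, and $L(p)$ is the summand for the component of $p$.

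We claim that $L_\Delta$ is the set of integer solutions of a system of equations with coefficients $0,\pm1$. At a sum node, it is the direct sum of the lattices $L_{\Delta_i}$. At a product node or a leaf, Lemma 5.2 obtains it from $L_{\Delta'}$ by adding unconstrained coordinates for the $Z$-labelled edges, and then imposing $\partial_\sim f=0$ and, on each component, $\sigma(f)=0$. This proves the claim. At most $|E_\Delta|$ of the equations are independent, so the lattices $L(p)$ have polynomial size.

Summaries of leaves have polynomial size by Theorem 2.2. Every remaining node contains an unlooped vertex. By depth-boundedness, chains of such nodes have bounded length. Each summary is computable in polynomial time from the summaries of the children, so these summaries have polynomial size as well. ∎

## 6 Upper Bounds II: EXP

Let $\Gamma$ be looped and chordal. Its maximal cliques, of which there are at most $|V|$, can be arranged in polynomial time in a tree such that the cliques containing any given vertex form a subtree [Gol80]. The group $\mathbb M\Gamma$ is the corresponding tree product of the groups $\mathbb Z^C$, amalgamated along the groups $\mathbb Z^{C\cap C'}$. Let $\mathcal S$ consist of $\emptyset$, the singletons, and the intersections of neighbouring cliques.

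**Saturation.** We use a version of the procedure in [LS10]. For $S\in\mathcal S$ and $p,q\in Q$, we maintain a *shortcut* $o_S(p,q)\in\mathbb Z^S$, initially undefined, and a lattice $\Lambda_S(p)\subseteq\mathbb Z^S$, initially $0$.

For a maximal clique $C$, form a bidirected graph on $Q$ with weights in $\mathbb Z^C$. It contains the transitions labelled in $C$. For each $S\in\mathcal S$ with $S\subseteq C$, it also contains the defined shortcuts as edges and the elements of $\Lambda_S(p)$ as loops at $p$. Let $W_C(p,q)$ be the set of weights of paths from $p$ to $q$. This set is empty or a coset of $W_C(p,p)$, and it can be computed from a spanning forest. We apply two rules, for $S\subseteq C$, until neither changes anything.

- **(L)** Replace $\Lambda_S(p)$ by the lattice $W_C(p,p)\cap\mathbb Z^S$, which contains it.
- **(O)** If no instance of (L) changes anything, $o_S(p,q)$ is undefined, and $W_C(p,q)\cap\mathbb Z^S\ne\emptyset$, set $o_S(p,q)$ to an element of this set.

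**Lemma 6.1.** *On termination, $o_\emptyset(s,t)$ is defined if and only if there is a neutral run from $s$ to $t$.*

*Proof.* By induction, every weight in $W_C(p,q)$ is the value of a run from $p$ to $q$. This gives one direction.

On termination, for all maximal cliques $C,C'\supseteq S$ we have
$$W_C(p,q)\cap\mathbb Z^S\ \subseteq\ o_S(p,q)+\Lambda_S(p)\ \subseteq\ W_{C'}(p,q) \tag{1}$$
whenever the left-hand side is non-empty.

Cut a neutral run into pieces with weights $g_j\in W_{C_j}(p_j,p_{j+1})$ for $0\le j\le m$. By inserting empty pieces, we can arrange that $C_0,\dots,C_m$ is a closed walk in the tree. Suppose $m>0$. Since $g_0\cdots g_m=1$, the reduced word theorem for graphs of groups [Ser80, §I.5.2] gives a $j$ with $C_{j-1}=C_{j+1}$ and $g_j\in\mathbb Z^{C_{j-1}\cap C_j}$. By (1), the three pieces $j-1,j,j+1$ merge into one. Repeating this yields $0\in W_{C_0}(s,t)$, so $o_\emptyset(s,t)$ is defined. ∎

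**Proposition 6.2.** *On inputs of size $n$, the saturation takes time $2^{n^{O(1)}}$, and all its numbers have $2^{n^{O(1)}}$ bits. Hence $\mathsf{SUBMEM}$ for looped chordal graphs is in EXP.*

*Proof.* Call a step *major* if it defines a shortcut or raises the rank of some $\Lambda_S(p)$. There are polynomially many major steps. Let $\beta\ge n$ bound the bit lengths of the shortcuts and the logarithms of the covolumes of the lattices $\Lambda_S(p)$. All stored numbers then have $O(\beta)$ bits.

A non-major step replaces a lattice by a larger one of the same rank, which at least halves its covolume. Such a step preserves the bound $\beta$, and at most $n^{O(1)}\beta$ of them occur in a row.

A major step obtains its data from a linear system of polynomial dimension with entries of $O(\beta)$ bits. It therefore replaces $\beta$ by $n^{O(1)}\beta$. Hence $\beta\le2^{n^{O(1)}}$ throughout, and each step takes time polynomial in $\beta$. ∎

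## 7 Upper Bounds III: SLD

**Key ideas and outline.** We rerun the preceding algorithms over a larger ring, in which every number they need has a small circuit. The oracle is used only to test divisibility. For forests, we must also shortcut the exponentially long sequences of (L)-steps.

**Adjoining indeterminates.** The *content* $\operatorname{cont}F$ of $F\in\mathbb Z[T_1,T_2,\dots]$ is the greatest common divisor of its coefficients. Let $R$ be the ring of fractions $F/G$ with $\operatorname{cont}G=1$. This is the Kronecker function ring of $\mathbb Z$ [Gil72, §§32–33].

By Gauss's lemma, each prime $\pi$ defines a valuation
$$v_\pi(F/G)=v_\pi(\operatorname{cont}F)-v_\pi(\operatorname{cont}G)$$
on the fraction field. The ring $R$ consists of the elements all of whose valuations are non-negative. Every element of $R$ is an integer times a unit, so $R$ is a principal ideal domain, and $R\cap\mathbb Q=\mathbb Z$. If $T_1,\dots,T_k$ do not occur in $a_1,\dots,a_k$, then
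$$v_\pi(T_1a_1+\dots+T_ka_k)=\min_i v_\pi(a_i)\quad\text{for every }\pi. \tag{2}$$

By the Smith normal form, an integer linear system is solvable over $R$ iff it is solvable over $\mathbb Z$. Its homogeneous solutions over $R$ are spanned by the integer ones. Our algorithms may therefore replace every lattice by its $R$-span.

We represent elements of $R$ as gates of one growing circuit, which may use indeterminates and division. A *test* asks whether $a\in bR$ for two gates $a,b$. Taking $b=0$ gives a test for zero.

**Lemma 7.1.** *Sums of submodules of $R^N$, their intersections with solution sets of linear equations, and solutions of linear systems can be computed in polynomial time using tests. The resulting submodules have at most $N$ generators. The number of new gates is polynomial in the dimensions and the number of given generators, and does not depend on the existing circuit.*

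*Proof.* Let $L$ be generated by $\mathbf g_1,\dots,\mathbf g_k$, and let $\varphi$ be a linear form that does not vanish on $L$. Put $\mathbf g=\sum_i T_i\mathbf g_i$ with new indeterminates. By (2), $\varphi(\mathbf g)$ generates $\varphi(L)$. Hence $L\cap\ker\varphi$ is generated by the $k$ vectors
$$\mathbf g_i-\frac{\varphi(\mathbf g_i)}{\varphi(\mathbf g)}\,\mathbf g .$$
Applying this to the coordinate forms in turn gives a basis in echelon form. Linear systems are then solved by substitution, with one test per coordinate. ∎

**Lemma 7.2.** *Tests can be decided in $\mathsf{BPP}^{\mathsf{SLD}}$.*

*Proof.* Keeping numerators and denominators separately, a test becomes the question whether $\operatorname{cont}G$ divides $\operatorname{cont}F$, for polynomials given by division-free circuits. It suffices to compute, from a circuit of size $s$ for $F$, a circuit for a list of integers that generates the ideal $(\operatorname{cont}F)$ with probability at least $1-2^{1-k}$. The oracle then compares the lists for $F$ and $G$.

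All listed integers will be multiples of $\operatorname{cont}F$. We may assume $F\ne0$, and we put $F_0=F/\operatorname{cont}F$. Its degree is at most $2^s$.

First list the value of $F$ at a random point with coordinates in $\{1,\dots,2^{s+k}\}$. By the Schwartz–Zippel lemma, it is non-zero with probability at least $1-2^{-k}$. It then has at most $2^r$ prime divisors, for some $r$ polynomial in $s$ and $k$. Let $m=r+s+k$.

For each of the first $m^3$ primes $\ell$, substitute independent random elements of $\mathbb Z[x]/(x^\ell-1)$ for the indeterminates, with coefficients uniform in $\{0,\dots,2^m-1\}$. List the $\ell$ coefficients of the resulting value of $F$. All listed numbers are computed by a circuit of polynomial size.

Fix a prime $\pi$. If $\pi\ge2^m$, take any $\ell$ and map $x$ to $1\in\mathbb F_\pi$. Otherwise we argue as in [AKS04]. Since $\pi\prod_{1\le j<m}(\pi^j-1)<2^{m^3}$, one of our primes $\ell$ does not divide this product. A primitive $\ell$-th root of unity then has degree at least $m$ over $\mathbb F_\pi$, and we map $x$ to it.

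In both cases, each indeterminate becomes a random field element that takes no value with probability above $2^{-m}$. In the second case, this holds because the first $m$ powers of the root are linearly independent, and each coefficient has any given residue with probability at most $1/2$. The Schwartz–Zippel argument shows that $F_0$ vanishes at this point with probability at most $2^{s-m}$. If it does not vanish, some listed integer has the same $\pi$-adic valuation as $\operatorname{cont}F$. A union bound over the prime divisors of the first listed value completes the proof. ∎

The algorithm of Section 5 computes its leaves in polynomial time and performs polynomially many further lattice operations. Lemmas 7.1 and 7.2 therefore give the following.

**Proposition 7.3.** *If $\mathcal G\subseteq\mathsf{SC}^\pm$ is UC-bounded, then $\mathsf{BIREACH}(\mathcal G)$ is in $\mathsf{BPP}^{\mathsf{SLD}}$.*

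**Systems of ideals.** For an ideal $I$ of $R$, write $(I:\beta)=\{r\in R\mid r\beta\in I\}$. At each prime, the following problem is a one-player energy problem in the sense of [BFL+08]. We need to solve it at all primes simultaneously.

**Lemma 7.4.** *Consider constraints of the forms $\gamma\in I_u$ and $\alpha(I_v:\beta)\subseteq I_u$ on $n$ unknown ideals, with non-zero coefficients $\alpha,\beta,\gamma\in R$. Let $N$ be the product of all coefficients, and let $K$ exceed every $v_\pi(N)$. Generators of the least solution can be computed in time, and with a number of new gates, polynomial in $n$, the number of constraints, and $\log K$.*

*Proof.* View a constraint of the second form as an edge $e$ from $v$ to $u$. Unknowns that cannot be reached from a constraint of the first form are zero, and we discard them.

Fix a prime $\pi$ and pass to valuations. We seek the greatest solution $x$ of
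$$x_u\le g_u,\qquad x_u\le f_e(x_v):=\max(A_e,\ x_v+A_e-B_e).$$
Here $A_e$ and $B_e$ are the valuations of $\alpha$ and $\beta$, and $g_u$ is the least valuation of a $\gamma$ required in $I_u$, or $\infty$ if there is none.

Multiplication, division and (2) implement $+$, $-$ and $\min$ on valuations, and hence also $\max$. They do so for all primes at once. Repeated squaring implements multiplication by $K$. It therefore suffices to compute $x$ by a sequence of these operations that does not depend on $\pi$. The value $\infty$ will occur only at positions independent of $\pi$, so it can be handled symbolically.

Put $\epsilon=v_\pi(N)<K$. Following a simple path from a constraint of the first form shows that $x_u\le\epsilon$ for all $u$.

Composing the functions $f_e$ along a walk $\omega$ gives a function $f_\omega(t)=\max(C_\omega,t+D_\omega)$. For a vector $y$, let $\mathrm{BF}(y)_u$ be the minimum of $f_\omega(y_v)$ over all walks $\omega$ of length at most $n$ from any $v$ to $u$, including the empty walk. This vector is computed by $n$ Bellman–Ford rounds.

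Call an edge $e$ into $u$ *critical* if some closed walk $\omega$ at $u$ of length at most $n$ has $D_\omega<0$ and $C_\omega\le A_e$. In that case, $x_u\le f_\omega(x_u)$ forces $x_u\le A_e$.

*Claim.* Suppose $x\le y\le g$, and $y_u\le A_e$ for every critical edge $e$ into $u$. Then $x=\mathrm{BF}(y)$.

The minima of $f_\omega(y_v)$ over walks of all lengths form a solution that is at least $x$, so they equal $x$. Take a shortest walk attaining one of these minima. It has no critical edge. Indeed, after a critical edge $e$ into $u$, the current value is at least $A_e\ge y_u$, and the walk could start at $u$ instead.

Suppose the walk contains a simple cycle $e_1\cdots e_k$. If this cycle has $D\ge0$, it can be removed, which is impossible. If it has $D<0$, choose $l$ to maximize $A_{e_l}+D_{e_{l+1}\cdots e_k}$. The rotation of the cycle that ends with $e_l$ then has $C=A_{e_l}$, so $e_l$ is critical. This is impossible too. Hence the walk is simple, and the claim follows.

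It remains to compute such a vector $y$. For an edge $e$ into $u$, multiply all constants $A$ and $B$ of the system by $K$. Run the Bellman–Ford rounds from the vector that is $KA_e+\epsilon$ at $u$ and $\infty$ elsewhere, and let $r_e$ be the result at $u$.

If $e$ is critical, then $r_e\le KA_e$, because $\epsilon<K$. Otherwise, every closed walk at $u$ of length at most $n$ has $D\ge0$ or $C\ge A_e+1$, and so $r_e=KA_e+\epsilon$. Thus
$$A_e+\max(0,\ r_e-KA_e)$$
equals $A_e$ if $e$ is critical, and equals $A_e+\epsilon\ge x_u$ otherwise. Let $y_u$ be the minimum of $g_u$ and these numbers for all edges into $u$. This vector satisfies the hypotheses of the claim. ∎

**Proposition 7.5.** *$\mathsf{SUBMEM}$ for looped forests is in $\mathsf{BPP}^{\mathsf{SLD}}$.*

*Proof.* We run the saturation of Section 6 over $R$. There are polynomially many (O)-steps, and Lemma 7.1 handles each of them. Before each one, and at the end, we compute the closure under (L) in one go.

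All non-empty sets in $\mathcal S$ are singletons, so $\Lambda_{\{x\}}(p)$ is given by an ideal $I_{x,p}$. Consider a maximal clique $C=\{x,y\}$ and the current module $W=W_C(p,p)\subseteq R^2$. Let $\alpha$ and $\beta$ generate its projections to the $x$- and $y$-coordinates, and let $\gamma$ generate its intersection with the $x$-axis. Then $W$ is generated by $(\gamma,0)$ and some $(\alpha',\beta)$ with $\alpha'R+\gamma R=\alpha R$. For ideals $I$ and $J$, the module $W+(I\times J)$ therefore meets the $x$-axis in
$$I+\gamma R+\alpha(J:\beta).$$
Consequently, the closure under (L) is the least solution of the constraints
$$I_{x,q}\subseteq I_{x,p},\qquad \gamma\in I_{x,p},\qquad \alpha(I_{y,p}:\beta)\subseteq I_{x,p}.$$
Here $C$, $p$ and both orderings of $x,y$ are arbitrary, and $q$ ranges over the states with $W_C(p,q)\ne\emptyset$. A maximal clique of size one contributes only the first two kinds. Constraints with a zero coefficient are redundant, and we omit them. The first kind is the case $\alpha=\beta=1$ of the third, so Lemma 7.4 applies.

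It remains to choose $K$. Rule (O) is used only after closure under (L). Two choices for a shortcut from the same set $W_C(p,q)\cap R^S$ thus differ by an element of $\Lambda_S(p)$, and they lead to the same cosets. By induction, our cosets are the extensions to $R$ of those in a run over $\mathbb Z$. By Proposition 6.2, each $\alpha,\beta,\gamma$ is therefore a unit times an integer with $2^{n^{O(1)}}$ bits, where $n$ is the input size. So one number $K=2^{n^{O(1)}}$ serves throughout. The circuit retains polynomial size, and Lemma 7.2 answers all tests. ∎
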